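# The heavy-ball method on smooth convex functions: the exact step-size range and the sharp last-iterate constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun et al. proved a last-iterate $O(1/k)$ rate for the heavy-ball method on coercive $L$-smooth convex functions when $\gamma L<2(1-\beta)$. We remove coercivity, bound the error by the initial data alone, and extend the rate to the largest possible range $\gamma L<\gamma^*(\beta)$. Here $\gamma^*(\beta)\sim8(1-\beta)$ as $\beta\to1$. We also identify the worst-case asymptotic constant throughout this range. It follows that no constant tuning started from rest beats the constant $1/8$ of gradient descent, although a short warm start gives constants arbitrarily close to $1/32$.

## 1. Setting and previous results

Polyak's heavy-ball method is
$$x_{k+1}=x_k-\gamma\nabla f(x_k)+\beta(x_k-x_{k-1}),\qquad \gamma>0,\quad 0\le\beta<1 .$$
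A run starts *from rest* if $x_{-1}=x_0$. Let $\mathcal F$ be the class of convex functions on real Hilbert spaces with 1-Lipschitz gradient and $\min f=f(0)=0$. Every $L$-smooth convex function with a minimizer reduces to this case by translation and scaling, with $\gamma L$ in place of $\gamma$. Write
$$f_k=f(x_k),\quad g_k=\nabla f(x_k),\quad v_k=x_k-x_{k-1},\quad e_k=f_k+\|v_k\|^2,\quad h=\frac{\gamma}{1-\beta}.$$

**Convex functions.** Ghadimi, Feyzmahdavian and Johansson [2] proved an $O(1/k)$ rate for averaged iterates when $\gamma<2(1-\beta)$. Upadhyaya et al. [3] enlarged this ergodic range numerically.

The best last-iterate theorem I know for constant parameters is that of Sun et al. [1, Theorem 1]. It assumes that $f$ is coercive on $\mathbb R^d$, that $\beta_k<1$ is nonincreasing and bounded away from zero, and that $\gamma_k=2c(1-\beta_k)$ with $0<c<1$. Its conclusion is
$$f_k\le \frac Ck\,\sup_{j\ge0,\ x^*\in\arg\min f}\|x_j-x^*\|^2 .$$
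Specially designed time-varying or randomized schedules [2, 4, 5] are a different problem. For gradient descent with $\gamma\le1$, the exact worst case is $\|x_0\|^2/(4\gamma k+2)$ [6].

**Strongly convex functions.** Goujaud, Taylor and Dieuleveut [7] constructed cycles on regular polygons. Pasechnyuk-Vilensky and Takáč [8] characterized dimension-uniform linear convergence by a spectral criterion. Hernanz [9] showed that optimally tuned heavy-ball is asymptotically four times faster than gradient descent. The convergence guarantees of [8, 9] depend on the condition number and give no rate on $\mathcal F$.

## 2. Results

### The threshold

For $m\in\mathbb Z$, define the even trigonometric polynomial
$$q_m(\theta)=\Big(\frac{1+\beta}{2\gamma}-\frac{1+\beta^2-2\beta\cos\theta}{\gamma^2}\Big)(1-\cos m\theta)+\frac1{2h}\cot\frac\theta2\,\sin m\theta ,$$
with $q_m(0)=m/h$. Call $\gamma$ *admissible* if some finite nonnegative combination of the $q_m$ is strictly negative on $[0,\pi]$. This is a Zames–Falb type condition, analogous to the criterion of [8]. It is an open condition, and $\gamma q_m$ is nondecreasing in $\gamma$. So the admissible steps form an interval $(0,\gamma^*(\beta))$.

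The lag-one test of [8] and the polygons of [7] locate $\gamma^*$. Put $\Gamma(c)=(1-c)(1+\beta^2-2\beta c)/(\beta-c)$. Then
$$\min_{-1\le c<\beta}\Gamma(c)\ \le\ \gamma^*(\beta)\ \le\ \min_{K\in\mathbb N,\ \cos(2\pi/K)<\beta}\Gamma\big(\cos\tfrac{2\pi}K\big).\tag{1}$$
The lower bound holds because $\gamma^2q_{-1}=\gamma(\beta-c)-(1-c)(1+\beta^2-2\beta c)$, where $c=\cos\theta$. For the upper bound take $\theta=2\pi/K$. Then $q_m(\theta)=0$ if $K\mid m$, and among the other $m$ the ratio $q_m(\theta)/(1-\cos m\theta)$ is smallest at $m=-1$. So $q_{-1}(\theta)\ge0$ excludes admissibility.

Since $\Gamma(\beta-t)=(1-\beta)^2(1+\beta)/t+(1-\beta)(1+3\beta)+2\beta t$, the bounds (1) give:

- $\gamma^*(\beta)=2(1+\beta)$ for $\beta\le\sqrt5-2$.
- $\gamma^*(\beta)\ge(1-\beta)(\sqrt{1+\beta}+\sqrt{2\beta})^2$ for larger $\beta$.
- $\gamma^*(\beta)\sim8(1-\beta)$ as $\beta\to1$, by choosing $K$ with $1-\cos(2\pi/K)\sim2(1-\beta)$.

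Thus $\gamma^*(\beta)>2(1-\beta)$ for every $\beta>0$. For example, $0.739<\gamma^*(0.9)<0.743$, whereas [1] requires $\gamma<0.2$.

### New theorems

**Theorem 1 (exact range).** Let $0\le\beta<1$.

**(a)** If $\gamma<\gamma^*(\beta)$, there is $C=C(\beta,\gamma)$ such that every run on every $f\in\mathcal F$ satisfies
$$f(x_k)\le e_k\le C\,\frac{\|x_0\|^2+\|x_0-x_{-1}\|^2}{k+1}.$$
Moreover $f(x_k)=o(1/k)$, and $x_k$ converges weakly to a minimizer. The same holds for nonnegative parameters $(\beta_k,\gamma_k)\to(\beta,\gamma)$, with $C$ depending only on the parameter sequence.

**(b)** If $\gamma\ge\gamma^*(\beta)$, some run from rest on some $f\in\mathcal F$ has $\inf_kf(x_k)>0$.

**(c)** If $\gamma>\gamma^*(\beta)$, some coercive $f\in\mathcal F$ in finite dimension has a nonconstant periodic run.

Part (a) covers every schedule allowed in [1, Theorem 1]. Part (c) shows that the threshold cannot be raised even under the hypotheses on $f$ made there.

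**Theorem 2 (explicit bound).** Suppose that $\delta:=1-\dfrac{\gamma}{2(1-\beta)(1+\beta)^2}>0$. Then every run from rest on $f\in\mathcal F$ satisfies
$$f(x_k)\le\frac1k\Big(\frac{\|x_0\|^2}{h}+\frac{6f(x_0)}{\delta(1-\beta)}\Big),\qquad k\ge1 .$$

For $\gamma<\gamma^*(\beta)$, define the worst-case error and the *overshoot* by
$$W_k=\sup f(x_k),\qquad \rho=\sup\ \lim_{k\to\infty}\|x_k\|.$$
Both suprema are over $f\in\mathcal F$ and runs from rest with $\|x_0\|\le1$. The inner limit exists by Section 4.

**Theorem 3 (sharp constant).** For every $\gamma<\gamma^*(\beta)$,
$$A:=\lim_{k\to\infty}kW_k=\frac{\rho^2}{4h}.$$
Furthermore:

1. If $\gamma\le2(1-\beta)^2/(1+\beta)$, then $A=\frac{1-\beta}{4\gamma}$.
2. If $h\le2$, then $A\le\frac1{4h}+\frac{\beta}{4(1-\beta)}$. For fixed $h\le 2$, we have $A\sim\frac1{4(1-\beta)}$ as $\beta\to1$.
3. In all cases $A\ge\max\{\frac18,\frac1{4h},\frac1{32(1-\beta)}\}$.
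4. Suppose the first $\lfloor\sqrt k\rfloor$ of $k$ steps are gradient steps of size 1, and heavy-ball then starts from rest. The final error is at most $(1+o(1))\|x_0\|^2/(4hk)$, uniformly over $\mathcal F$.

By items 1 and 3, the infimum of $A$ over all tunings is $1/8$, which gradient descent approaches as $\gamma\uparrow2$. So the fourfold gain of [9] does not carry over to $\mathcal F$. The warm start in item 4 restores it, since $h$ can approach 8. Item 3 also shows that the bound on $kW_k$ from Theorem 2 is at most $100A/\delta$, uniformly in $\beta$.

I do not obtain closed forms for $\gamma^*$ and $\rho$ at all parameters.

## 3. Preliminaries

Constants $C$ may change from line to line. They never depend on $f$ or on the space.

The points, gradients and values of a convex 1-smooth function satisfy
$$Q_{ij}:=f_i-f_j+B_{ij}\ge0,\qquad B_{ij}:=-\langle g_j,x_i-x_j\rangle-\tfrac12\|g_i-g_j\|^2 .\tag{2}$$
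Taking one of the two points to be $0$ gives
$$\phi_k:=f_k-\tfrac12\|g_k\|^2\ge0,\qquad \langle g_k,x_k\rangle\ge f_k+\tfrac12\|g_k\|^2\ge\|g_k\|^2.\tag{3}$$
In particular $\sqrt f$ is 1-Lipschitz, and $e_{k+1}\le Ce_k$.

We use the following form of the interpolation theorem of [10].

**Lemma 4.** Let a family $(x_i,g_i,f_i)$ satisfy (2), and suppose that $\phi_n=\min_i\phi_i$. Then some convex 1-smooth function interpolates the family and attains its minimum $\phi_n$ at $x_n-g_n$. If the data come from a function in $\mathcal F$, then $0$ is also a minimizer. A finite family also has a coercive interpolant.

*Proof.* With $y_i=x_i-g_i$ we have $Q_{ij}=\phi_i-\phi_j-\langle g_j,y_i-y_j\rangle$. Hence
$$\phi(y)=\max\Big\{\phi_n,\ \sup_j\big[\phi_j+\langle g_j,y-y_j\rangle\big]\Big\}$$
satisfies $\phi(y_i)=\phi_i$ and $g_i\in\partial\phi(y_i)$. Its Moreau envelope $\min_y\{\phi(y)+\frac12\|x-y\|^2\}$ is the required function. For data from $\mathcal F$, (3) gives $\phi_j-\langle g_j,y_j\rangle\le0\le\phi_n$, so $\phi(0)=\phi_n$. For coercivity, add to $\phi$ the indicator of a ball containing all the $y_i$. ∎

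As in [2], put $z_k=x_k+\frac{\beta}{1-\beta}v_k$. Then $z_{k+1}=x_k+\frac{1}{1-\beta}v_{k+1}=z_k-hg_k$. So for every $y$,
$$\|z_{k+1}-y\|^2=\|z_k-y\|^2-2h\langle g_k,x_k-y\rangle+\frac{\|v_{k+1}\|^2-\beta^2\|v_k\|^2}{(1-\beta)^2}.\tag{4}$$

Since $\gamma g_k=\beta v_k-v_{k+1}$, each $B_{k+m,k}$ is a quadratic form in finitely many velocities. The *symbol* of such a form is its value at $v_j=e^{\mathrm ij\theta}\in\mathbb C=\mathbb R^2$. For these velocities,
$$g_0=\frac{\beta-e^{\mathrm i\theta}}\gamma,\qquad x_m-x_0=\frac{e^{\mathrm im\theta}-1}{1-e^{-\mathrm i\theta}},\qquad \frac{e^{-\mathrm i\theta}-\beta}{1-e^{-\mathrm i\theta}}=-\frac{1+\beta}2-\mathrm i\,\frac{1-\beta}2\cot\frac\theta2 .$$
Substituting in (2) shows that **the symbol of $B_{k+m,k}$ is $q_m$.**

## 4. Proof of Theorem 1(a)

Fix $\lambda_m\ge0$, $|m|\le m_0$, such that $p=-\sum\lambda_mq_m>0$. Scale them so that $p(0)=1/h$, that is, $\sum m\lambda_m=-1$. Put
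$$M=2m_0+1,\qquad V_k=\sum_{l=0}^M\|v_{k+l}\|^2 .$$
Let $\varepsilon>0$ satisfy $2(M+1)\varepsilon<\min p$. By the Fejér–Riesz theorem there are real numbers $a_l$ with
$$p(\theta)-2(M+1)\varepsilon=\Big|\sum_{l=0}^Ma_le^{\mathrm il\theta}\Big|^2 .$$
Put $u_k=\sum_l a_lv_{k+l}$. Call a run *$\eta$-perturbed* if it uses nonnegative parameters with $|\beta_k-\beta|+|\gamma_k-\gamma|\le\eta$ for all $k$.

**Lemma 5.** There is $C_1$ such that, for small $\eta$, every $\eta$-perturbed run has an energy $E_k$ with
$$E_k-E_{k+1}\ge\varepsilon V_k+\|u_k\|^2,\qquad |E_k-f_k|\le C_1V_k.\tag{5}$$

*Proof.* First take constant parameters. Put $j=k+m_0$ and consider the inequality $\sum_m\lambda_mQ_{j+m,j}\ge0$.

Its function-value part equals $\Phi_k-\Phi_{k+1}$, where $\Phi_k$ is a fixed linear combination of $f_k,\dots,f_{k+2m_0-1}$. The coefficients of $\Phi_k$ sum to $-\sum m\lambda_m=1$.

The form $\sum_m\lambda_mB_{j+m,j}+2\varepsilon V_k+\|u_k\|^2$ in $v_k,\dots,v_{k+M}$ has symbol zero. So for each $d\ge0$, the coefficients of its terms $\langle v_i,v_{i+d}\rangle$ sum to zero. It therefore equals $P_{k+1}-P_k$ for a fixed quadratic form $P_k$ in $v_k,\dots,v_{k+M-1}$.

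Then $E_k=\Phi_k-P_k$ satisfies the first inequality in (5) with $2\varepsilon$ in place of $\varepsilon$. The second follows from
$$|f_{i+1}-f_i|\le\|g_i\|\|v_{i+1}\|+\tfrac12\|v_{i+1}\|^2\le C(\|v_i\|^2+\|v_{i+1}\|^2).$$

For a perturbed run, keep the same formula for $E_k$. Now $g_i=(\beta_iv_i-v_{i+1})/\gamma_i$. This changes $\sum\lambda_mB_{j+m,j}$ by at most $C\eta V_k\le\varepsilon V_k$. ∎

The energy is not visibly nonnegative. We prove that it is by a homotopy, in the spirit of [11].

**Lemma 6.** There is $C_2$ such that, for small $\eta$, every $\eta$-perturbed run satisfies
$$e_k+\sum_{i\ge j}V_i\le C_2\,e_j\qquad(0\le j\le k).\tag{6}$$

*Proof.* Every run falls into one of two cases.

*Case (i): $E_k\ge0$ for all $k$.* Then (5) gives $\varepsilon\sum_{i\ge j}V_i\le E_j\le Ce_j$ and $e_k\le E_j+(C_1+1)V_k$. So (6) holds, with $C_2$ independent of the run.

*Case (ii): some $E_j<0$.* Since $-E_k\le C_1V_k$, we get $-E_{k+1}\ge\Lambda(-E_k)$ for $k\ge j$, where $\Lambda=1+\varepsilon/C_1$. Since $V_k\le Ce_k$, this gives $\liminf e_k^{1/k}\ge\Lambda$.

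It remains to exclude case (ii). Fix $n$ with $(n+2)^2(1+\sqrt{C_2})^2<\Lambda^n$. Given $f\in\mathcal F$, call $\tau\in[0,1]$ *good* if all unperturbed runs on $\tau f$ fall into case (i). The value $\tau=0$ is good, because then $e_k=\beta^{2k}e_0$.

Let $\tau$ be good and let $\tau<\tau'\le\min\{1,\tau+\eta^2\}$. Consider a run on $\tau'f$, with $e_k$ computed for $\tau'f$. By (3), $(\tau'-\tau)\|\nabla f\|\le\eta\sqrt{2\tau'f}$. Hence
$$v_{k+1}=\beta v_k-\gamma\tau\nabla f(x_k)+\xi_k,\qquad\|\xi_k\|\le C\eta\sqrt{e_k}.\tag{7}$$

Compare this with the run on $\tau f$ from the same initial pair, whose velocities are at most $\sqrt{C_2e_0}$. By (7) and the Lipschitz continuity of $\nabla f$, the first $n$ velocities of the two runs differ by at most $C_n\eta\sqrt{e_0}$. Here $C_n$ does not depend on $f$ or $\tau$. Take $\eta\le1/C_n$. Since $\sqrt{\tau'f}$ is 1-Lipschitz,
$$\sqrt{e_n}\le\sqrt{e_0}+\sum_{i=1}^n\|v_i\|+\|v_n\|\le(n+2)(1+\sqrt{C_2})\sqrt{e_0}.$$
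The same estimate holds on each later block of $n$ steps. By the choice of $n$, this excludes case (ii). So $\tau'$ is good, and after finitely many increments $\tau=1$ is good.

Finally, an $\eta$-perturbed run on $f$ satisfies (7) with $\tau=1$. The same comparison excludes case (ii) for it. ∎

*Proof of Theorem 1(a).* Over finitely many steps, $\|x_k\|^2+\|v_k\|^2$ grows by at most a constant factor. So we may assume that the run is $\eta$-perturbed, with $\sup\beta_k<1$ and $\inf\gamma_k>0$.

Let $R^2=\|x_0\|^2+\|v_0\|^2\ge e_0$. Following [12], put $d_k=\frac12(\|x_k\|^2-\|x_{k-1}\|^2)$. The iteration and (3) give
$$d_{k+1}+\gamma_kf_k\le\beta_kd_k+\tfrac12\big(\|v_k\|^2+\|v_{k+1}\|^2\big).$$
By (6), $\sum\|v_k\|^2\le CR^2$. Taking positive parts and summing gives $\sum(d_k)_+\le CR^2$, so $\|x_k\|$ converges. Summing the inequality itself, and using $\sum_{k=1}^Nd_k\ge-R^2/2$, gives $\sum f_k\le CR^2$.

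Thus $\sum e_k\le CR^2$. By (6),
$$(k+1)e_k\le C_2\sum_{j\le k}e_j\le CR^2,\qquad \tfrac k2\,e_k\le C_2\sum_{j\ge k/2}e_j\to0 .$$

Any minimizer can serve as the origin, so the distance to each minimizer converges. Every weak cluster point is a minimizer, by weak lower semicontinuity. Opial's lemma now gives weak convergence. ∎

## 5. Proof of Theorem 1(b) and (c)

The separation argument and the extra coordinate below are used in [8] for strongly convex functions. Without strong convexity the resulting orbit may be unbounded, which requires further arguments.

### Part (b)

Let $\gamma$ be inadmissible. For each $N$, the convex hull of the curve $(q_m(\theta))_{|m|\le N}$ meets the nonnegative orthant. Otherwise a separating functional would show that $\gamma$ is admissible. By weak compactness, there is a probability measure $\nu$ on $[0,\pi]$ with $\int q_m\,d\nu\ge0$ for all $m$.

In the real Hilbert space $L^2(\nu;\mathbb C)$, define for $k\in\mathbb Z$
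$$v_k=e^{\mathrm ik\theta},\qquad x_0=0,\qquad x_k-x_{k-1}=v_k,\qquad g_k=(\beta v_k-v_{k+1})/\gamma .$$
Then $B_{k+m,k}=\int q_m\,d\nu\ge0$, and $\|g_k\|$ is a positive constant. Set $f_k=\frac12\|g_0\|^2$. By Lemma 4, $(x_k)$ is a run with constant positive value on a function $f$ that attains its minimum $0$.

Before arranging a start from rest, we bound the growth of this orbit. We have $\|x_i-x_j\|^2=D_{i-j}$ for an even sequence $D$. With $\Delta_m=D_m-D_{m-1}$,
$$2\langle v_0,x_m-x_0\rangle=\Delta_{m+1}-1,\qquad 2\langle v_1,x_m-x_0\rangle=\Delta_m+1,\qquad|\Delta_{m+1}-\Delta_m|\le2 .$$
Since $B_{m,0}\ge0$, we have $\langle v_1-\beta v_0,x_m-x_0\rangle\ge0$. Therefore $\Delta_m+1\ge\beta(\Delta_m-3)$. As $\Delta_{1-m}=-\Delta_m$, it follows that
$$|\Delta_m|\le\frac4{1-\beta},\qquad\text{and hence}\qquad \sup_m|\langle v_0,x_m-x_0\rangle|<\infty.\tag{8}$$

Now add a coordinate $t$ with objective $\psi(t)=\frac14(t_+)^2$, started from rest at $t_0>0$. Then $t_k\le(1-\gamma/2)t_0$ for $k\ge1$. Take the data of $f+\psi$ at the points $(x_k,t_k)$, $k\ge0$, and at a minimizer with $t=0$.

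Since $\psi$ is $\frac12$-smooth, for every index $i\ne0$ both $Q_{i0}$ and $Q_{0i}$ are at least
$$\tfrac12|\psi'(t_i)-\psi'(t_0)|^2\ge\tfrac18\min\{1,\gamma/2\}^2t_0^2 .$$
Replace $g_0$ by $g_0-\beta v_0/\gamma$, so that the data describe a run from rest. By (8), this changes $Q_{i0}$ and $Q_{0i}$ by amounts bounded independently of $i$ and $t_0$. So (2) still holds for large $t_0$. Lemma 4 and a translation prove (b). ∎

### Part (c)

Let $\gamma>\gamma^*$. Take the sequence $(x_k)_{k\in\mathbb Z}$ constructed above for $\gamma^*$, and define $g_k$ using $\gamma$. Then
$$B_{m,0}\ge\tfrac12(\gamma/\gamma^*-1)\|g_m-g_0\|^2.\tag{9}$$
By Lemma 4 with constant values, it suffices to find a nonconstant periodic sequence with all $B_{ij}\ge0$.

If $g_N=g_0$ for some $N\ge1$, then $v_k$ is $N$-periodic. By (8), $D_m=O(|m|)$, which forces $x_N=x_0$, and we are done. So we may assume that $g_m\ne g_0$, and hence $B_{m,0}>0$, for all $m\ne0$.

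For any sequence with $\langle x_i,x_j\rangle=r_{i-j}$, we can write
$$\langle g_0,x_m-g_m\rangle=(Tr)_m:=\sum_{|l|\le2}c_lr_{m+l},\qquad B_{m,0}=(Tr)_0-(Tr)_m .$$
The coefficients $c_l$ depend only on $\beta$ and $\gamma$, and they sum to zero. Since $B_{m,0}$ involves only differences of points, the second identity also holds for our sequence with $r=-D/2$.

This $r$ is even and has bounded increments, so the averages of $(Tr)_m$ over $|m|\le N$ tend to zero. Also $\|g_m-g_0\|+\|g_{m+1}-g_0\|\ge\|g_1-g_0\|>0$. Averaging (9) therefore gives $(Tr)_0>0$.

Let $s$ be any even sequence with bounded increments such that $s_0-s_{i-j}$ are the squared distances of points in a Hilbert space. For $\alpha>0$ define
$$s^\alpha_m=\omega_m/\alpha,\qquad\omega_m=\exp\big(\alpha(s_m-s_0)-\alpha^2|m|\big)\in(0,1].$$
By Schoenberg's theorem on Gaussian kernels, $s^\alpha$ is positive definite. It decays exponentially. Since $\sum c_l=0$, Taylor expansion gives
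$$(Ts^\alpha)_m=\omega_m(Ts)_m+O(\alpha)\quad\text{uniformly in }m.\tag{10}$$

Fix $\alpha$ with $(Tr^\alpha)_0>0$. We have $(Tr^\alpha)_m\to0$ as $|m|\to\infty$, and $(Tr)_0>(Tr)_m$ for every $m\neq0$. So for small $\kappa>0$, the sequence $s=r+\kappa r^\alpha$ satisfies
$$(Ts)_0>\max\Big\{0,\ \sup_{m\ne0}(Ts)_m\Big\}.$$
By (10), the same holds for $s^{\alpha'}$ when $\alpha'$ is small.

For large $N$, the periodization $\bar s_m=\sum_js^{\alpha'}_{m+jN}$ then satisfies $(T\bar s)_0>(T\bar s)_m$ whenever $N\nmid m$. It is positive definite, so it is the Gram sequence of an $N$-periodic sequence in $\mathbb R^N$. That sequence has all $B_{ij}\ge0$, and it is nonconstant because $B_{1,0}>0$. ∎

## 6. Proof of Theorem 2

For a run from rest put $w_k=-v_{k+1}/\gamma$, so that $w_{-1}=0$ and $w_k=\beta w_{k-1}+g_k$. Let
$$G=\sum_{k\ge0}\|g_k\|^2,\qquad \Omega=(1-\beta^2)\sum_{k\ge0}\|w_k\|^2 .$$

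We first record facts that hold whenever $G<\infty$. Expanding $\|w_k\|^2$ gives
$$\Omega=G+2\beta\sum\langle g_{k+1},w_k\rangle,\qquad \sum\langle g_k,w_k\rangle=\tfrac12(G+\Omega)\ge0 .$$
Young's convolution inequality and the convexity bound $\gamma\langle g_{k+1},w_k\rangle\le f_k-f_{k+1}$ give, respectively,
$$\Omega\le\frac{1+\beta}{1-\beta}\,G,\qquad\Omega\le G+\frac{2\beta f_0}\gamma .\tag{11}$$
Summing (4) with $y=0$ gives
$$\lim_k\|x_k\|^2+2h\sum_k\langle g_k,x_k\rangle=\|x_0\|^2+h^2\Omega.\tag{12}$$

Since $\delta>0$, there is $s\in(0,2)$ such that
$$\gamma=rt,\qquad\text{where}\quad r=(1-\beta^2)s,\quad t=1-\beta+\beta s .$$
We use an energy with a gradient–velocity cross term, as in [9]:
$$\mathcal L_k=f_k-r\langle g_k,w_k\rangle+\frac{rs}2\|w_k\|^2=\phi_k+\frac12\|g_k-rw_k\|^2+\frac{rs\beta^2}2\|w_k\|^2\ge0 .$$
Expanding, with $r-\gamma=r\beta(1-s)$, gives the identity
$$\mathcal L_k-\mathcal L_{k+1}=Q_{k,k+1}+\frac12\|g_{k+1}-g_k+rw_k\|^2+\frac{r(2-s)}2\|g_{k+1}\|^2 .$$
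So $\mathcal L_k$ is nonincreasing. Since $\mathcal L_0=f_0-\frac{r(2-s)}2\|g_0\|^2$, summing and then applying (11) gives
$$G\le\frac{2f_0}{r(2-s)},\qquad \Omega\le\frac{2(1+\beta)f_0}{rt(2-s)} .$$

By smoothness and $(r-\gamma)^2\le rs\beta^2$,
$$f_{k+1}\le\phi_k+\tfrac12\|g_k-\gamma w_k\|^2\le\phi_k+\|g_k-rw_k\|^2+(r-\gamma)^2\|w_k\|^2\le2\mathcal L_k .$$
Using (3), (12) and $h=(1+\beta)st$, we obtain
$$kf_k\le2\sum_j\mathcal L_j\le2\sum_jf_j+s^2\Omega\le\frac{\|x_0\|^2}h+(h+s^2)\Omega\le\frac{\|x_0\|^2}h+\frac{2(1+\beta+s/t)f_0}{(1-\beta)(2-s)} .$$
Finally, $1+\beta+s/t\le1+\beta+\frac2{1+\beta}\le3$ and $\delta=(2-s)\frac{1+\beta+\beta s}{2(1+\beta)}\le2-s$. ∎

## 7. Proof of Theorem 3

By (4) and (6), every minimizer $y$ satisfies
$$\|x_k-y\|\le\|x_j-y\|+C\sqrt{e_j}\qquad(j\le k).\tag{13}$$
Let $\rho_k=\sup\|x_k\|$ over the runs that define $W_k$. By (13) and Theorem 1(a), $\rho_k\le\rho_j+C/\sqrt j$ for $1\le j\le k$. So $\bar\rho=\lim\rho_k$ exists. Clearly $\rho\le\bar\rho$, and the function $f=0$ shows that $\rho\ge1$.

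### 7.1 Upper bound

**Lemma 7.** Consider a sequence of runs on functions in $\mathcal F$, with horizons $k\to\infty$, such that $e_0\to0$ and $\limsup\|x_0\|\le R$. Then $\limsup kf_k\le R^2/(4h)$.

*Proof.* **Step 1: velocities are uniformly negligible.** By (6) and Theorem 1(a), $\sum_{i\ge j/2}V_i\le C/j$. Comparison with the harmonic series shows that for each $j\ge2$ there is $l\in[1,j/2]$ with
$$l\,(V_{j-l}+V_{j+l})\le \frac C{j\log j}.$$
Let $S=\sum_{i=j-l}^{j+l-1}V_i$. Convexity gives
$$f_{j-l}-f_{j+l}\le\|g_{j-l}\|\,\|x_{j+l}-x_{j-l}\|\le C\sqrt{lV_{j-l}S}.$$
By (5), $\varepsilon S\le C\sqrt{lV_{j-l}S}+C_1(V_{j-l}+V_{j+l})$. Hence $V_j\le S\le C/(j\log j)$. For every fixed choice of $\varepsilon$ in Lemma 5, it follows that
$$E_j=f_j+o(1/j)\quad\text{uniformly over the runs.}\tag{14}$$

**Step 2: passage to a limit.** Fix $N\ge2$ and put $k_i=\lfloor ik/N\rfloor$ for $1\le i\le N$. Pass to a subsequence that realizes $\limsup kf_k$ and along which
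$$\|x_{k_i}\|\to r_i,\qquad \frac{hk}Nf_{k_i}\to F_i .$$
By (13), $r_1\le R$. We claim that
$$r_i^2-r_{i+1}^2\ge2F_{i+1},\qquad F_i-F_{i+1}\ge(r_i-r_{i+1})^2.\tag{15}$$

By (14) and the monotonicity of $E_j$, we have $f_j\ge f_{k_{i+1}}-o(1/k)$ for $k_i\le j<k_{i+1}$. Summing (4) with $y=0$ over this block gives the first inequality.

For the second, (5) and Cauchy–Schwarz on the same block give
$$E_{k_i}-E_{k_{i+1}}\ge\frac{\|\sum_ju_j\|^2}{k_{i+1}-k_i},\qquad \sum_ju_j=\Big(\sum_la_l\Big)(x_{k_{i+1}}-x_{k_i})+o(1).$$
Since $(\sum a_l)^2=1/h-2(M+1)\varepsilon$, we get
$$F_i-F_{i+1}\ge\big(1-2h(M+1)\varepsilon\big)(r_i-r_{i+1})^2 .$$
The limits $r_i$ and $F_i$ do not depend on $\varepsilon$, so we may let $\varepsilon\to0$.

**Step 3: backward induction.** Choose $\sigma\ge0$ with $F_N=\sigma r_N+\sigma^2/2$. Suppose that $F_{i+1}\ge\sigma r_{i+1}+\sigma^2/2$. The first inequality in (15) gives $r_i\ge r_{i+1}+\sigma$. The second then gives $F_i\ge\sigma r_i+\sigma^2/2$. Therefore
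$$R^2\ge r_1^2\ge\big((r_N+\tfrac\sigma2)+(N-\tfrac32)\sigma\big)^2\ge(4N-6)F_N .$$
Since $\limsup kf_k=NF_N/h$, letting $N\to\infty$ finishes the proof. ∎

Apply Lemma 7 to nearly worst-case runs, with their first $\lfloor\sqrt k\rfloor$ steps discarded. This gives $\limsup kW_k\le\bar\rho^2/(4h)$.

Lemma 7 also proves item 4. Gradient steps of size 1 do not increase $\|x\|$, and they make $f$ tend to zero uniformly over $\mathcal F$ when $\|x_0\|\le1$.

### 7.2 Lower bound

We first stop a run near a distant minimizer. We then tilt the function so that the run returns slowly.

**Lemma 8.** For each $\eta\in(0,1)$ there are $f\in\mathcal F$, a run from rest, an index $n$ and a minimizer $y$ such that
$$\|x_0\|\le1+\eta,\qquad\|y\|\ge\bar\rho-\eta,\qquad\|x_n-y\|\le\eta,\qquad e_n\le\eta^2 .$$

*Proof.* Fix a large $j$, and take $a>0$ with $a(1+hj)\le\eta/2$. Run the method from rest at $t_0=\eta$ on the Huber function $\psi(t)=\min_u\{a|u|+\frac12(t-u)^2\}$. Each step has length at most $ha$. So for $i\le j$,
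$$\psi(t_i)-\tfrac12\psi'(t_i)^2=a(t_i-a)\ge a\eta/2 .$$

For large $N$, choose a run from rest with $\|x_0\|\le1$ and $\|x_N\|\ge\bar\rho-\eta/2$, and append the coordinate $t$. The combined run has $\phi_i\ge a\eta/2$ for $i\le j$, while $\phi_N\le C/N<a\eta/2$. So $\min_{i\le N}\phi_i$ is attained at some $n>j$.

Apply Lemma 4 to the data with $i\le N$, and subtract $\phi_n$. This gives a function in $\mathcal F$ with the same first $N$ iterates and with the minimizer $y=x_n-g_n$. We have $e_n\le C/j$ and $\|x_n-y\|\le C/\sqrt j$. By (13), $\|x_n\|\ge\|x_N\|-C/\sqrt j$. The constants do not depend on $j$, so a large $j$ proves the lemma. ∎

By (13), the run in Lemma 8 stays within $C\eta$ of $y$ after time $n$. Rescaling and letting $\eta\to0$ shows that $\rho=\bar\rho$.

Keep this run. Given a large horizon $k$, put
$$\sigma=\frac{\|y\|}{2hk},\qquad\chi(x)=\min_u\Big\{\sigma\|u\|+\frac{\sqrt\sigma}2\|x-u\|^2\Big\},\qquad\hat f=(1-\sqrt\sigma)f+\chi .$$
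Then $\hat f\in\mathcal F$, $\|\nabla\chi\|\le\sigma$, and $\hat f(x)\ge\sigma\|x\|-\sigma^{3/2}/2$.

Let $\hat x_i$ be the run on $\hat f$ from rest at $x_0$. As $k\to\infty$, its first $n$ iterates converge to those on $f$. So for large $k$ we have $\hat e_n\le2\eta^2$ and $\|\hat x_n-y\|\le2\eta$.

Since $y$ minimizes $f$, we have $\langle\nabla\hat f(x),x-y\rangle\ge-\sigma\|x-y\|$. By (6), $\sum_{i\ge n}\|\hat v_i\|^2\le C\eta^2$. By (13), $\|y\|$ and all the $\|\hat x_i\|$ are at most $C$. Summing (4) therefore gives, for $i\ge n$,
$$\|\hat x_i-y\|^2\le U_i:=C\eta+2h\sigma\sum_{l=n}^{i-1}\|\hat x_l-y\| .$$
Then $U_{i+1}\le(\sqrt{U_i}+h\sigma)^2$, so $\|\hat x_k-y\|\le C\sqrt\eta+\|y\|/2$. Hence
$$(1+\eta)^2W_k\ge\hat f(\hat x_k)\ge\frac{\|y\|}{2hk}\Big(\frac{\|y\|}2-C\sqrt\eta\Big)-O(k^{-3/2}).$$
Letting $k\to\infty$ and then $\eta\to0$ gives $\liminf kW_k\ge\rho^2/(4h)$. This proves $A=\rho^2/(4h)$.

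### 7.3 Items 1–3

For $\|x_0\|\le1$, (3) and (12) give
$$\lim\|x_k\|^2\le1-2hG+h^2\Omega .$$
If $h(1+\beta)\le2(1-\beta)$, the first bound in (11) yields $\rho=1$. This proves item 1. If $h\le2$, the second bound in (11) and $f_0\le\frac12$ yield $\rho^2\le1+h\beta/(1-\beta)$. This is the upper bound in item 2.

For the lower bounds take $f(x)=\frac12(x_+)^2$ on $\mathbb R$, starting from rest at $x_0=1$. Then $0\le g_k\le1$ and $S:=\sum g_k\ge1$. Since $z_{k+1}=z_k-hg_k$, the iterates converge to $1-hS$. Therefore
$$2\rho\ge\rho+1\ge hS .$$
By convexity,
$$\frac12=\sum_k(f_k-f_{k+1})\le\gamma\sum_kg_kw_k\le\gamma\sum_{j\le k}g_jg_k\le\frac\gamma2(S^2+S).$$
So $S^2\ge1/(2\gamma)$ and $S\ge\gamma^{-1/2}-\frac12$.

It follows that $\rho^2\ge\rho\ge\max\{1,h/2\}$ and $\rho^2\ge h^2/(8\gamma)$, which is item 3. For fixed $h$ and $\beta\to1$, it also follows that $\rho^2\ge(1-o(1))h^2/\gamma$. This completes item 2. ∎
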